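# Bidirected Reachability in Valence Systems over Arbitrary Graphs

Claude

*Autonomous unpublished manuscript*

## Abstract

A valence system is a finite automaton whose storage is described by a finite graph. It is bidirected if each transition can be undone. Ganardi, Majumdar and Zetzsche classified the complexity of bidirected reachability for stacked counter machines, up to one case in which they obtained only an EXP upper bound.

We show that this case splits in two. One part is P-complete. The other is equivalent to non-emptiness of coset circuits and is coNP-hard.

We then treat arbitrary graphs. Bidirected reachability is decidable exactly for the chordal ones. It is Ackermann-complete over all chordal graphs and Tower-complete over all transitive forests. In particular, reachability in bidirected pushdown VASS is Tower-complete, where the previous upper bound was Ackermannian.

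## 1 Introduction

Deciding whether one configuration of an infinite-state system can reach another is a basic step in verification, and usually an expensive one. For vector addition systems with states (VASS) it is Ackermann-complete [CO21]. For pushdown VASS (PVASS), even decidability is recent [GKM26].

One way to lower the cost is to make the system *bidirected*, by adding to each transition one that undoes it. This overapproximates reachability, and one would like to know how much it saves. For bidirected VASS, reachability is EXPSPACE-complete [MM82]. For bidirected PVASS, it is known to be Tower-hard and to lie in Ackermann [GMPSZ22].

**Valence systems.** Ganardi, Majumdar and Zetzsche [GMZ22] studied this question for valence systems. Here a graph specifies the storage: unlooped vertices are $\mathbb N$-counters, looped vertices are $\mathbb Z$-counters, and non-adjacent vertices interleave like stack symbols. Their class $\mathsf{SC}^\pm$ describes storages obtained from $\mathbb N$-counters by repeatedly building stacks and adding $\mathbb Z$-counters. They proved completeness results for its subclasses, with one exception. If the number of $\mathbb N$-counters is bounded but the nesting is not, their bounds are P-hardness and membership in EXP.

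Less is known outside $\mathsf{SC}^\pm$. If all vertices are looped, the problem is subgroup membership in a graph group. This is decidable for chordal graphs [KWM05, LS10], and Kazachkov [Kaz26] recently proved it undecidable for all others. With unlooped vertices, the known results concern PVASS and the 4-cycle.

**Contribution.** We determine which subclasses of $\mathsf{SC}^\pm$ admit polynomial time, assuming $\mathsf P\ne\mathsf{NP}$. What matters is how deeply an $\mathbb N$-counter is nested, while the nesting of $\mathbb Z$-counters is harmless. We also settle decidability for every graph, and determine the complexity over chordal graphs, over transitive forests, and for bidirected PVASS.

For graph groups, we obtain that subgroup membership is in P uniformly over all transitive forests, and coNP-hard for the path on four vertices.

**Key techniques.** Bidirected reachability is a left congruence, and we show that it is determined locally along any tree decomposition of the graph. This extends the folding and saturation arguments of [KWM05, LS10] from groups to monoids.

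For polynomial time, we describe all local congruences by a single abelian group with a small presentation. This is impossible in the presence of $\mathbb N$-counters, which let several callers share a subroutine without affecting it. Such sharing allows repeated squaring, and an encoding of Plaisted [Pla84] then gives coNP-hardness.

The Ackermann bound follows the saturation method of [GMPSZ22]. For the Tower bound, we replace congruences by modules over arbitrary fields, so that a counter can be moved into the coefficient field. What is lost by doing so is torsion, and it fits into finitely many control states. Our undecidability proof adapts Kazachkov's construction so that it works with $\mathbb N$-counters.

## 2 Bidirected Valence Systems

**Graphs.** A graph $\Gamma$ has a finite vertex set $V\neq\emptyset$, and each vertex is *looped* or *unlooped*. Adjacency refers to distinct vertices only.

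A *tree decomposition* is a tree with *bags* $C_t\subseteq V$ such that every vertex and every edge lies in a bag, and the bags containing any given vertex form a subtree. A graph is *chordal* if it has no induced cycle of length at least 4. Equivalently, it has a tree decomposition into at most $|V|$ cliques [Gav74].

A *transitive forest* is the comparability graph of a rooted forest. Equivalently, it has no induced path or cycle on four vertices [Wol65]. We write $A(v)$ for the set consisting of $v$ and its ancestors. A graph is *PVASS-free* if the neighbours of each unlooped vertex form a clique. The class $\mathsf{SC}^\pm$ consists of the PVASS-free transitive forests.

**Graph monoids.** The monoid $\mathbb M\Gamma$ is generated by letters $v,\bar v$ for $v\in V$. Its relations are $v\bar v=1$, and $xy=yx$ for $x\in\{u,\bar u\}$, $y\in\{v,\bar v\}$ whenever $u,v$ are adjacent or $u=v$ is looped. Looping all vertices yields the *graph group* $G$, in which $\bar v=v^{-1}$.

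Let $\mathbb P\subseteq G$ be the submonoid generated by $V$ and the inverses of the looped vertices. For $W\subseteq V$, define $G_W$ and $\mathbb P_W$ in the same way from $W$.

We use the standard normal form for $G$. Reduced words are unique up to commutation, and a word is reduced by cancelling letters that can be commuted next to each other. So $\mathbb P$ consists of the elements whose reduced words contain no inverse of an unlooped vertex. Each coset $gG_W$ has a unique shortest element $g_0$, and $|g_0h|=|g_0|+|h|$ for $h\in G_W$. Hence
$$\mathbb P\cap gG_W=g_0\mathbb P_W\ \text{ if } g_0\in\mathbb P,\qquad \mathbb P\cap gG_W=\emptyset\ \text{ otherwise.}\tag{2.1}$$

**Valence systems and reachability.** A *valence system* has a finite state set $Q$ and finitely many transitions $p\xrightarrow{w}q$ labelled by words. It is *bidirected* if each such transition comes with $q\xrightarrow{\bar w}p$, where $\bar w$ is the formal inverse of $w$.

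The problem $\mathsf{BIREACH}(\Gamma)$ asks, for a bidirected system and states $s,t$, whether some path from $s$ to $t$ has a label equal to $1$ in $\mathbb M\Gamma$. In $\mathsf{BIREACH}(\mathcal G)$, the graph is part of the input and comes from the class $\mathcal G$. A class is *UC-bounded* if its unlooped cliques have bounded size.

### 2.1 Known results

Systems of linear equations over $\mathbb Z$ can be solved, and their solution sets computed, in polynomial time [CC82]. The class ILD consists of the problems logspace-reducible to their solvability.

A *coset circuit* is a circuit with gates $+$ and $\cap$ whose leaves are cosets in $\mathbb Z^m$. Each leaf is given as a projection of the solution set of a linear system. The problem $\mathsf{CC}$ asks whether the output gate is non-empty.

**Theorem 2.1** ([GMZ22, Theorems 3.4, 4.1 and 6.5, and Section 7]).

1. If $\Gamma$ has an induced 4-cycle, then $\mathsf{BIREACH}(\Gamma)$ is undecidable.
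2. For looped graphs, $\mathsf{BIREACH}$ and subgroup membership in $G$ are logspace inter-reducible, uniformly in the graph.
3. Over a UC-bounded class of cliques, one can compute in polynomial time the set of effects on the $\mathbb Z$-counters of those paths from $p$ to $q$ that are neutral on the $\mathbb N$-counters. This set is empty or a coset.
4. For UC-bounded $\mathcal G\subseteq\mathsf{SC}^\pm$, there is a polynomial-time Turing reduction from $\mathsf{BIREACH}(\mathcal G)$ to $\mathsf{CC}$. Moreover, $\mathsf{CC}\in\mathsf{EXP}$.

## 3 Main Results

A *$k$-ladder* consists of a looped clique $z_1,\dots,z_k$ and pairwise non-adjacent vertices $w_1,\dots,w_k,u$. The vertex $w_i$ is adjacent exactly to $z_1,\dots,z_i$ and may be looped or not. The vertex $u$ is unlooped and adjacent to all $z_j$. A class is *ladder-bounded* if, for some $k$, none of its graphs has an induced $k$-ladder.

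**Theorem 3.1 (Classification Theorem).** Let $\mathcal G\subseteq\mathsf{SC}^\pm$ be closed under induced subgraphs. Then $\mathsf{BIREACH}(\mathcal G)$ is

1. L-complete if $\mathcal G$ consists of cliques of bounded size,
2. ILD-complete if $\mathcal G$ is UC-bounded and consists of cliques of unbounded size,
3. P-complete if $\mathcal G$ is UC-bounded, ladder-bounded, and contains a non-clique,
4. coNP-hard and polynomial-time Turing equivalent to $\mathsf{CC}$ if $\mathcal G$ is UC-bounded but not ladder-bounded,
5. EXPSPACE-complete if $\mathcal G$ is not UC-bounded.

Cases (1), (2), (5), the hardness in (3) and the reduction to $\mathsf{CC}$ in (4) are from [GMZ22]. The upper bound in (3) was proved there for classes of bounded height, all of which are ladder-bounded. We prove the remaining claims.

The next theorem covers all graphs. The classes Tower and Ackermann are those of [Sch16].

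**Theorem 3.2.**

1. $\mathsf{BIREACH}(\Gamma)$ is decidable if and only if $\Gamma$ is chordal.
2. Over all chordal graphs, $\mathsf{BIREACH}$ is Ackermann-complete. It is primitive recursive if the clique size is bounded.
3. Over all transitive forests, $\mathsf{BIREACH}$ is Tower-complete. It is elementary if the clique size is bounded.

**Theorem 3.3.** Reachability in bidirected PVASS is Tower-complete. With $d$ counters, it is decidable in $O(d)$-fold exponential time.

The Tower lower bounds are from [GMPSZ22], where $k$-EXPSPACE-hardness is shown for $2k+6$ counters. The number of exponentials in Theorem 3.3 is therefore optimal up to a constant factor. The previous upper bound for $d$ counters was level $4d+11$ of the fast-growing hierarchy.

**Theorem 3.4.** If $\Gamma$ has an induced path $a,b,c,d$ with $b$ and $c$ looped, then $\mathsf{BIREACH}(\Gamma)$ is coNP-hard.

In a PVASS-free graph, the inner vertices of an induced path are looped. So we obtain the following.

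**Corollary 3.5.** Let $\Gamma$ be PVASS-free. Then $\mathsf{BIREACH}(\Gamma)$ is L-complete for cliques, P-complete for other transitive forests, decidable and coNP-hard for other chordal graphs, and undecidable otherwise.

**Intuition on graph classes.** A ladder is an $\mathbb N$-counter below $k$ alternations of building stacks and adding $\mathbb Z$-counters. A PVASS with $d$ counters is an unlooped clique of size $d$ joined to pairwise non-adjacent unlooped stack symbols, and this is a transitive forest. In a general chordal graph, a stack symbol can hide any chosen counter. This amounts to a reset, and explains the jump from Tower to Ackermann.

We do not show $\mathsf{CC}$ to be complete for a standard class: it is coNP-hard and in EXP. We also do not obtain matching bounds for individual chordal graphs outside $\mathsf{SC}^\pm$.

## 4 BIREACH and left congruences

**Lemma 4.1.** A word equals $1$ in $\mathbb M\Gamma$ if and only if it equals $1$ in $G$ and all its prefixes lie in $\mathbb P$.

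*Proof.* The second condition holds for the empty word, and we check that the defining relations preserve it. This is clear for relations involving a single vertex. When letters of adjacent vertices $u,v$ are swapped, write the preceding prefix as $g_0u^iv^j$ with $g_0$ shortest in its coset. By (2.1), membership in $\mathbb P$ constrains $i$ and $j$ separately, so the new prefix lies in $\mathbb P$.

Conversely, assume the second condition. We show inductively that each prefix equals a reduced word in $\mathbb M\Gamma$. If $r$ is reduced and $rx$ is not, then a letter $\bar x$ of $r$ can be commuted to the end of $r$. Since $r\in\mathbb P$, either $\bar x\in V$ or its vertex is looped. In both cases $\bar xx=1$ in $\mathbb M\Gamma$. ∎

We may thus work with *configurations* $(g,p)\in\mathbb P\times Q$. A transition $p\xrightarrow{w}q$ leads from $(g,p)$ to $(gw,q)$ if $gw'\in\mathbb P$ for all prefixes $w'$ of $w$. In a bidirected system, reachability is a *left congruence* $\equiv$, that is, an equivalence preserved by left multiplication with $\mathbb P$. The question is whether $(1,s)\equiv(1,t)$. Looping additional vertices can only add runs.

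An *edge* $p\xrightarrow{x}q$, for $x\in\mathbb P$, is a transition labelled by a reduced word for $x$ together with its reverse. Every system can be made to consist of edges labelled by vertices. To do so, split the transitions into letters, and replace each $\varepsilon$-transition by two equally labelled edges into a new state. Then $\equiv$ is the least left congruence with $(1,p)\equiv(x,q)$ for all edges.

We call $x$ a *period* of $p$ if $(1,p)\equiv(x,p)$. For invertible $x$, this is an instance of $\mathsf{BIREACH}$: attach a new state to $p$ by an edge labelled $x^{-1}$. We also note that for edges $p\xrightarrow{v}p'$ and $q\xrightarrow{v}q'$, and $x$ commuting with $v$,
$$(1,p')\equiv(x,q')\quad\text{implies}\quad(1,p)\equiv(v,p')\equiv(xv,q')\equiv(x,q).\tag{4.1}$$

**Lemma 4.2.** Let $(C_t)$ be a tree decomposition of $\Gamma$, and let $\sim_t$ be a left congruence on $\mathbb P_{C_t}\times Q$ for each $t$. Assume the following.

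- For adjacent $t,t'$, the relations $\sim_t$ and $\sim_{t'}$ agree on $\mathbb P_{C_t\cap C_{t'}}\times Q$.
- For each edge $p\xrightarrow{x}q$ of the system, $(1,p)\sim_t(x,q)$ for some $t$.

Then the restriction of $\equiv$ to $\mathbb P_{C_t}\times Q$ is contained in $\sim_t$, for every $t$.

*Proof.* The group $G$ is the tree product of the $G_{C_t}$. Its Bass–Serre tree [Ser80] has vertices $(t,gG_{C_t})$, and its edges correspond to the cosets of the groups $G_{C_t\cap C_{t'}}$. For each $g$, the vertices $(t,gG_{C_t})$ form a subtree $\mathcal T_g$. Fix $t_0$ and root the tree at $(t_0,G_{C_{t_0}})$.

Consider a non-root vertex $\nu$ and the shortest element $h$ of its coset. We claim that $h$ lies in the coset of the edge from $\nu$ to its parent. As $h'$ runs through the prefixes of a reduced word for $h$, consecutive subtrees $\mathcal T_{h'}$ intersect. They connect the root to $\nu$, so one of them contains that edge. This $h'$ lies in the coset of $\nu$, so $h'=h$.

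Let $\nu=(t,hG_{C_t})$ with $h\in\mathbb P$ shortest. Transport $\sim_t$ by left multiplication to a relation $\sim_\nu$ on $h\mathbb P_{C_t}\times Q$. By (2.1), this set contains all configurations over the coset of $\nu$.

Let $\nu'=(t',h'G_{C_{t'}})$ be the parent of $\nu$, with $h'$ shortest. By the claim, $h=h'k$ with $k\in\mathbb P_{C_{t'}}$, and the configurations common to $\nu$ and $\nu'$ are $h\mathbb P_{C_t\cap C_{t'}}\times Q$. If two of them satisfy $(hx,p)\sim_\nu(hy,q)$, then $(x,p)\sim_{t'}(y,q)$, hence $(kx,p)\sim_{t'}(ky,q)$. So they are also related by $\sim_{\nu'}$.

Each step of a run belongs to some $\sim_\nu$. Insert trivial steps along the subtrees $\mathcal T_g$. A run between configurations in $\mathbb P_{C_{t_0}}\times Q$ then becomes a chain $c_0\sim_{\nu_0}c_1\sim_{\nu_1}\cdots\sim_{\nu_m}c_{m+1}$, where $\nu_0=\nu_m$ is the root and consecutive $\nu_i$ are equal or adjacent.

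Choose $m$ minimal, so that consecutive $\nu_i$ differ. If $m>0$, take a deepest $\nu_i$. Both $\nu_{i-1}$ and $\nu_{i+1}$ are its parent, so the previous paragraph shortens the chain. Hence $m=0$. ∎

**Undecidability.** We prove the "only if" part of Theorem 3.2(1). By Theorem 2.1(1), we may assume that $\Gamma$ is a cycle $e,a,u_1,\dots,u_k,d$ with $k\ge2$. Put $b=u_1$ and $c=u_k$.

The arithmetic problem below, its encoding by $\langle a,d\rangle$-cosets, and the use of $e$ are as in [Kaz26]. What we need in addition is a system whose positive instances have runs even when no vertex is looped.

A *rule* is a tuple $(r,m,r',m')$ with $0\le r<m$ and $0\le r'<m'$. Finitely many rules define a graph on a left and a right copy of $\mathbb Z$, joining the left $r+mi$ to the right $r'+m'i$ for all $i\in\mathbb Z$. Non-negative numbers have only non-negative neighbours.

It is undecidable whether two given left numbers $x,y\ge0$ are connected. Indeed, encode a configuration $(q,i,j)$ of a deterministic two-counter machine with $n$ states as $q+n2^i3^j$. Increment, decrement and zero test of the first counter are the rules $(q,n,q',2n)$, $(q,2n,q',n)$ and $(q+n,2n,q'+n,2n)$. The second counter is similar. Together with $(0,1,0,1)$, these rules give the undirected graph of a partial function. In it, $x$ is connected to a halting configuration $y$ exactly if the orbit of $x$ reaches $y$.

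The system $\mathcal B$ has states $p_j,o_j,q_j$ for each rule $(r_j,m_j,r_j',m_j')$, and these transitions with their reverses:

- $a$-edges forming one directed cycle through the $p_j$, and $d$-edges forming one through the $q_j$;
- $o_j\xrightarrow{b^{r_j}}p_j$ and $o_j\xrightarrow{c^{r_j'}}q_j$;
- transitions from $o_j$ to itself labelled $\bar u_1^{m_j}u_2^{m'_j}$, and $\bar u_iu_{i+1}$ for $2\le i<k$.

Take a second copy $\mathcal B'$ and new states $s,t$. Add $s\xrightarrow{eb^x}p_1$, $\;t\xrightarrow{b^x}p_1'$ and $p_1\xrightarrow{\tau}p_1'$, where $\tau=\bar b^y\bar eb^y$.

Suppose $x$ and $y$ are connected, and let $w\in\{a,d\}^*$. From $(wb^\alpha,p_j)$ we can move to any $p_{j'}$ by appending $a$'s to $w$, and similarly from $(wc^\gamma,q_j)$. If rule $j$ joins $\alpha,\gamma\ge0$, then $(wb^\alpha,p_j)\equiv(wc^\gamma,q_j)$, by transferring the value along $u_1,\dots,u_k$. No negative exponents occur. Hence $(b^x,p_1)\equiv(wb^y,p_1)$ for some $w\in\{a,d\}^*$. Since $ew=we$,
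$$(1,s)\equiv(eb^x,p_1)\equiv(web^y,p_1)\equiv(wb^y,p_1')\equiv(b^x,p_1')\equiv(1,t).$$

Conversely, suppose a path from $s$ to $t$ has trivial label in $G$. After deleting backtracks at $s$ and $t$, the label is $eb^xh_0\tau h_1\tau^{-1}h_2\cdots\tau h_nb^{-x}$, where each $h_i$ labels a closed path at $p_1$ in $\mathcal B$. Take $n$ minimal.

The group $G$ is an HNN extension with stable letter $e$ centralising $\langle a,d\rangle$. By Britton's lemma [LS77], two consecutive occurrences of $e^{\pm1}$ enclose an element of $\langle a,d\rangle$. If they lie in $\tau^{\pm1}h_i\tau^{\mp1}$, this product equals $h_i$, and reading $h_i$ in the other copy lowers $n$. Therefore $b^xh_0b^{-y}\in\langle a,d\rangle$.

Now $G_{V\setminus\{e\}}$ is an HNN extension of $B=\langle u_1,\dots,u_k\rangle$, with stable letters $a$ and $d$ centralising $\langle b\rangle$ and $\langle c\rangle$. Choose a path for $h_0$ with as few $a$- and $d$-edges as possible. Write its label as $g_0t_1g_1\cdots t_lg_l$, with $g_i\in B$ and $t_i\in\{a^{\pm1},d^{\pm1}\}$.

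Define $\psi\colon B\to\mathbb Z^2$ by $\psi(u_1)=(1,0)$ and $\psi(u_i)=(0,1)$ for $i\ge2$. Each $g_i$ is read inside one set $\{p_j,o_j,q_j\}$.

- If its path is closed, then $\psi(g_i)\in\mathbb Z(-m_j,m_j')$. So $g_i\in\langle b\rangle\cup\langle c\rangle$ forces $g_i=1$.
- If it leads from $p_j$ to $q_j$, then $\psi(g_i)\in(-r_j,r_j')+\mathbb Z(-m_j,m_j')$.

By the first point, a cancellable factor $t_ig_it_{i+1}$ would traverse one edge back and forth, contradicting minimality. So the expression is reduced.

Compare $b^xh_0b^{-y}$ with its reduced word in $\langle a,d\rangle$, applying Britton's lemma repeatedly from the left. This shows that $b^xg_0\cdots g_{i-1}$ lies in $\langle b\rangle$ if $t_i=a^{\pm1}$, that it lies in $\langle c\rangle$ if $t_i=d^{\pm1}$, and that $b^xg_0\cdots g_l=b^y$. By the two points above, successive elements of this sequence are equal, or are $b^\alpha$ and $c^\gamma$ with $\alpha,\gamma$ joined by a rule. So $x$ and $y$ are connected. ∎

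## 5 Lower Bounds

**coNP-hardness of coset circuits.** We use Plaisted's encoding [Pla84] in the following form.

**Lemma 5.1.** From a 3-CNF formula, one can compute in polynomial time integers $\beta$ and $a_1,\dots,a_m$, each $a_j$ given as a sum of terms $\pm\beta^e$ with $e$ in binary, such that:

- if the formula is unsatisfiable, then $\gcd(a_1,\dots,a_m)=1$;
- if it is satisfiable, then some prime $\ell\nmid\beta$ divides all $a_j$.

*Proof.* Give variable $i$ the $i$-th odd prime $\pi_i$, and let $\beta$ be the product of these primes. Represent the two literals of variable $i$ by
$$T_i=\beta^{\beta/\pi_i}-1,\qquad F_i=\sum_{j<\pi_i}\beta^{j\beta/\pi_i}.$$
Then $T_iF_i=\beta^\beta-1$. Also $T_i$ and $F_i$ are coprime, since $F_i\equiv\pi_i\pmod{T_i}$ and $\pi_i\nmid T_i$. Let $a_j$ be the product of the literals of clause $j$.

If a prime $\ell$ divides all $a_j$, then setting variable $i$ to true exactly when $\ell\mid T_i$ satisfies the formula. Conversely, given a satisfying assignment, let $\delta$ be the product of the $\pi_i$ over the false variables. As $\beta\ge3$ and $\delta$ is odd, Zsigmondy's theorem [Zsi92] gives a prime $\ell$ modulo which $\beta$ has order $\delta$. This prime divides $T_i$ for the true variables and $F_i$ for the false ones. ∎

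By repeated doubling and squaring, the $a_j$ are computed by an arithmetic circuit of polynomial size over $1,+,-,\times$ in which only powers of $\beta$ are multiplied.

Coset circuits can compute the image of a subgroup $L\le\mathbb Z^3$ under a matrix $B$. Working in $\mathbb Z^3\times\mathbb Z^3$, add $\{(-x,Bx)\}$ to $L\times0$, intersect with $0\times\mathbb Z^3$, add $\{(x,-x)\}$, and intersect with $\mathbb Z^3\times0$.

Represent an integer $a$ by $\{(t,at,0):t\in\mathbb Z\}$. Then
$$\big(\{(t,at,0)\}+\{(0,-s,bs)\}\big)\cap(\mathbb Z\times0\times\mathbb Z)=\{(t,0,abt)\},$$
$$\big(\{(t,at,t)\}+\{(0,\pm bs,-s)\}\big)\cap(\mathbb Z^2\times0)=\{(t,(a\pm b)t,0)\}.$$
So we can build $\{1\}\cap\sum_ja_j\mathbb Z$, which is non-empty exactly for unsatisfiable formulas. Hence $\mathsf{CC}$ is coNP-hard.

**Ladders.** To finish Theorem 3.1(4), we reduce $\mathsf{CC}$ to $\mathsf{BIREACH}(\mathcal G)$. By the pigeonhole principle, $\mathcal G$ contains ladders of all lengths with every $w_i$ looped, or of all lengths with every $w_i$ unlooped. The construction works in both cases.

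First we replace the coset at each gate $g$ by a subgroup $L_g\le\mathbb Z\times\mathbb Z^m$ whose slice at first coordinate $1$ is that coset. At a leaf, multiply the right-hand side of the system by the new coordinate. At $\cap$, intersect. At $+$, add vectors with a common first coordinate, keeping that coordinate. A new last gate $n$ projects the output to the first coordinate, and the question becomes whether $1\in L_n$.

Number the gates topologically. Each has the form
$$L_g=\Big\{x:\ A_gx+\sum_{e\colon f\to g}B_ey_e+D_gz=0\ \text{ for some }y_e\in L_f\text{ and some integer vector }z\Big\},$$
where $e$ ranges over the input wires. Using further variables $z$, we may write all entries in unary.

Give gate $g$ a block $X_g\cup E_g$ of $\mathbb Z$-counters, one for each coordinate of $x$ and one for each equation. In a long enough ladder we find these counters, the vertex $u$, and vertices $w_g$ adjacent to exactly the blocks $g,\dots,n$.

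The states are $q_g$ for each gate and $p_e,r_e$ for each wire. The edges are:

- for each gate $g$, a directed path labelled $w_g$ that visits the $r_e$ with $e$ leaving $g$, then $q_g$, then the $p_e$ with $e$ entering $g$;
- $p_e\xrightarrow{u}r_e$ for each wire;
- edges from $q_g$ to itself generating all $(x,\,A_gx+D_gz)\in\mathbb Z^{X_g}\times\mathbb Z^{E_g}$;
- for $e\colon f\to g$, edges from $p_e$ to itself generating the group $T_e$ of all $(-y,B_ey)\in\mathbb Z^{X_f}\times\mathbb Z^{E_g}$.

Let $\Lambda_g\le\mathbb Z^{X_g}\times\mathbb Z^{E_g}$ consist of all $(x,\,A_gx+\sum B_ey_e+D_gz)$ with $y_e\in L_f$. Then $\Lambda_g\cap\mathbb Z^{X_g}=L_g$.

By induction, $\Lambda_g$ consists of periods of $q_g$. Indeed, for $e\colon f\to g$, (4.1) passes the periods $\Lambda_f$ from $q_f$ to $r_e$ and then to $p_e$. There they combine with $T_e$ to give $B_eL_f\le\mathbb Z^{E_g}$, which (4.1) passes to $q_g$.

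For the converse, assume the $w_g$ are looped. Put $\Lambda(q_g)=\Lambda_g$, and for $e\colon f\to g$ put $\Lambda(r_e)=\Lambda_f$ and $\Lambda(p_e)=\Lambda_f+T_e+\Lambda_g$.

We apply Lemma 4.2 to a star. Its centre holds all $\mathbb Z$-counters, and each leaf holds one of $u,w_1,\dots,w_n$ together with its neighbours. At the centre, let $(y,s)\sim(y',s')$ if $s=s'$ and $y-y'\in\Lambda(s)$. At a leaf, take the left congruence generated by its edges and the restriction of $\sim$. We check that the leaves relate nothing new.

- A run with $w_g$-exponent zero returns to its initial state. Its effect lies in $\Lambda_g$ if it is on the $w_g$-path, because every $\Lambda(s)$ on that path meets the blocks $g,\dots,n$ in exactly $\Lambda_g$.
- A run starting at $r_e$ with the counter $u$ at zero cannot leave $r_e$. A run starting at $p_e$ can visit $r_e$, but $\Lambda(r_e)\subseteq\Lambda(p_e)$.

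So the periods of $q_n$ among the $\mathbb Z$-counters are exactly $\Lambda_n$. In particular, the single counter in $X_n$ is a period of $q_n$ if and only if $1\in L_n$. ∎

**The path on four vertices.** We prove Theorem 3.4. Take the arithmetic circuit for $a_1,\dots,a_m$ and call its gates *$b$-gates*. Before the second input of each product, insert a *$c$-gate* that passes its input on. Add a *final* gate with inputs $a_1,\dots,a_m$.

Put $\kappa=m+3$ and identify $\langle b,c\rangle$ with $\mathbb Z^2$. If gate $g$ computes $N$, let $\mathrm{val}(g)$ be $(\kappa N,0)$ for a $b$-gate and $(0,\kappa N)$ for a $c$-gate.

Each gate and each wire gets a *port*, which is a pair of states $(s,t)$. The final gate gets only a state $s_0$. The *track* of $g$ lists the ports of the wires leaving $g$, followed by the port of $g$. Consecutive ports are joined by edges $s\to s'$ and $t\to t'$, labelled $a$ for a $b$-gate and $d$ for a $c$-gate.

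The *component* of $g$ consists of its own port $(s_0,t_0)$ and the ports $(s_i,t_i)$ of its input wires. It has the edges below. An edge from port $i$ to port $j$ is labelled $(j-i,j-i)$ plus the vector shown, if any.

| Gate | Edges |
|---|---|
| constant 1 | $s_0\xrightarrow{(\kappa,0)}t_0$ |
| sum | $s_0\to s_1,\quad t_1\to s_2,\quad t_2\to t_0$ |
| difference | as for sum, with $s_2$ and $t_2$ exchanged |
| $c$-gate | $s_0\to s_1,\quad t_1\to t_0,\quad s_0\xrightarrow{(\kappa,-\kappa)}s_0$ |
| product | $s_0\to s_2,\quad t_2\to t_0,\quad s_0\to s_1,\quad t_1\xrightarrow{(0,-\kappa)}s_1$ |
| final | $s_0\to s_j,\quad t_j\to s_j\quad(1\le j\le m)$ |

By induction and (4.1), every port on the track of $g$ satisfies $(0,s)\equiv(\mathrm{val}(g),t)$. For a product of $N_1$ and $N_2$, note that $(\kappa N_1,-\kappa)$ is a period of $s_0$ and
$$(0,\kappa N_2)+N_2(\kappa N_1,-\kappa)=(\kappa N_1N_2,0).$$
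Thus all $(\kappa a_j,0)$ are periods of the final $s_0$. If the formula is unsatisfiable, so is $(\kappa,0)$.

Suppose instead that $\ell\nmid\beta$ divides all $a_j$, and assume $a,d$ are looped. On the bag $\{b,c\}$, let $\sim$ be generated by the edges of the components, the pairs $(0,s)\sim(\mathrm{val}(g),t)$ for the ports on each track, and the periods $\kappa\ell\mathbb Z^2$ at all states.

The group of $\sim$-periods in a component is $\kappa\ell\mathbb Z^2$, plus $\mathbb Z(\kappa,-\kappa)$ for a $c$-gate and plus $\mathbb Z(\kappa N_1,-\kappa)$ for a product. Since $N_1$ is a power of $\beta$, this group always meets both axes in $\kappa\ell\mathbb Z$. Moreover, a vector relating port $i$ to port $j\ne i$ is congruent to $(j-i,j-i)$ modulo $\kappa$, so it lies on neither axis.

Hence the restriction of $\sim$ to $\langle b\rangle\times Q$ relates only states of the same port, and it does so in the same way for all ports of an $a$-labelled track. Add the $a$-edges to this restriction. A run with $a$-exponent zero returns to its initial port, so nothing new is related on $\langle b\rangle\times Q$. The same holds for $c$ and $d$. By Lemma 4.2 for the bags $\{a,b\},\{b,c\},\{c,d\}$, the vector $(\kappa,0)$ is not a period of the final $s_0$. ∎

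**Ackermann-hardness.** Control-state reachability in VASS with resets is Ackermann-hard [Schn10]. Given such a system with $d$ counters, take an unlooped clique $x_1,\dots,x_d$ and pairwise non-adjacent unlooped vertices $y_0,y_1,z_1,\dots,z_d$. Make $y_0,y_1$ adjacent to all $x_j$, and $z_i$ adjacent to the $x_j$ with $j\ne i$. This graph is chordal.

Read the number of $x_i$'s after the last $z_i$ as the value of counter $i$. Then $x_i$, $\bar x_i$ and $z_i$ implement increment, decrement and reset. Label the $j$-th transition by its operation followed by $y_0y_1^j$, and add the reverse transitions.

Erasing the $x_i$ maps $\mathbb P$ to a free monoid, in which a word ends in at most one $y_0y_1^j$. So after a forward run, the only enabled reverse transition undoes the last step. The class of $(1,q_0)$, for the initial state $q_0$, therefore consists of the configurations reached by forward runs.

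Take two copies of this system and join the copies of the target state by an $\varepsilon$-transition. The two initial configurations are equivalent exactly if the target is reachable. ∎

## 6 Upper Bounds I: P

We now prove the upper bound in Theorem 3.1(3).

**Looped transitive forests.** Add a root $\bot$ above the forest, with $A(\bot)=\emptyset$, and write $v'$ for the parent of $v\in V$. The sets $A(v)$ form a tree decomposition. We identify $G_{A(v)}$ with $\mathbb Z^{A(v)}$.

**Proposition 6.1.** Given a looped transitive forest and a bidirected system, one can compute in polynomial time all sets $\{y\in\mathbb Z^{A(v)}:(0,p)\equiv(y,q)\}$.

*Proof.* We maintain equivalences $\approx_v$ on $Q$, for $v\in V\cup\{\bot\}$, with two invariants.

- (I1) If $p\approx_vq$, then $(0,p)\equiv(y,q)$ for some $y\in\mathbb Z^{A(v)}$.
- (I2) We have ${\approx_{v'}}\subseteq{\approx_v}$, and $p\approx_vq$ for each edge $p\xrightarrow{v}q$.

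We start with the least equivalences satisfying (I2). Let $H$ be the abelian group with generators $x_{v,p}$ and $c_{u,p}$, for $v\in V\cup\{\bot\}$, $u\in V$ and $p\in Q$, subject to
$$\begin{aligned}c_{u,p}&=c_{u,q}&&\text{if }p\approx_vq\text{ and }u\in A(v),\\ x_{v,q}-x_{v,p}&=c_{v,p}&&\text{for each edge }p\xrightarrow{v}q,\\ x_{v,q}-x_{v,p}&=x_{v',q}-x_{v',p}&&\text{if }p\approx_{v'}q.\end{aligned}$$
On $\mathbb Z^{A(v)}\times Q$, define $(y,p)\sim_v(z,q)$ if $p\approx_vq$ and
$$x_{v,q}-x_{v,p}=\sum_{u\in A(v)}(z(u)-y(u))\,c_{u,p}\quad\text{in }H.$$
By the first relation, this is a left congruence.

The algorithm looks for $p\not\approx_{v'}q$ and $y\in\mathbb Z^{A(v')}$ with $(0,p)\sim_v(y,q)$. It then merges $p$ and $q$ in $\approx_{v'}$, restores (I2), and repeats. There are polynomially many merges, and each test is a linear system of polynomial size with small coefficients.

At termination, $\sim_v$ and $\sim_{v'}$ agree on $\mathbb Z^{A(v')}\times Q$ by the third relation. They contain the edges by the second. By Lemma 4.2, $\sim_v$ contains the restriction of $\equiv$. It remains to show that (I1) and (I2) imply ${\sim_v}\subseteq{\equiv}$, which also shows that merging preserves (I1).

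Let $L_{v,p}$ be the group of periods of $p$ in $\mathbb Z^{A(v)}$. By (I1) and commutativity, it depends only on the $\approx_v$-class of $p$. Also $L_{u,p}=L_{v,p}\cap\mathbb Z^{A(u)}$ for $u\in A(v)$. Let $D_u(p)$ be the class of $p$ under the equivalence generated by all $\approx_v$ with $u\in A(v)$. Then $L_{u,p}$ depends only on $D_u(p)$.

The pairs $(u,D_u(p))$ with $u\in V$ form a forest $F$, in which the parent of $(u,D_u(p))$ is $(u',D_{u'}(p))$. Define $\iota_p\colon\mathbb Z^V\to\mathbb Z^F$ by $u\mapsto(u,D_u(p))$. For $f=(u,D_u(p))$, put $L_f=\iota_p(L_{u,p})$. This group is supported on $f$ and its ancestors. Its elements with $f$-coordinate zero form the group of the parent of $f$, or the zero group if $f$ is a root. Let $L=\sum_fL_f$.

We claim that if $y\in\mathbb Z^{A(v)}$ and $\iota_p(y)\in L$, then $y\in L_{v,p}$. Write $\iota_p(y)=\sum_f\lambda_f$ with $\lambda_f\in L_f$. Take a deepest $f$ with $\lambda_f\ne0$ outside the branch ending in $(v,D_v(p))$. No other summand has a non-zero $f$-coordinate, and neither does $\iota_p(y)$. So $\lambda_f$ has $f$-coordinate zero and can be moved to the parent. Repeating this puts all summands on the branch, which proves the claim.

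Now map $H$ to $\mathbb Z^F/L$. Send $c_{u,p}$ to $(u,D_u(p))$. Choose a representative $p_0$ of each $\approx_v$-class, and for $p$ in that class send $x_{v,p}$ to $\iota_p(y)$, where $y\in\mathbb Z^{A(v)}$ satisfies $(0,p_0)\equiv(y,p)$.

If $p\approx_vq$ and $(0,p)\equiv(z,q)$ with $z\in\mathbb Z^{A(v)}$, then $x_{v,q}-x_{v,p}$ is sent to $\iota_p(z)$ modulo $L$. So all relations of $H$ are respected. If moreover $(0,p)\sim_v(y,q)$, then $\iota_p(y-z)\in L$. By the claim, $y-z$ is a period of $p$, and so $(0,p)\equiv(y,q)$. ∎

**Adding $\mathbb N$-counters.** We solve a more general problem by recursion on $\Gamma$. Edges are labelled by a vertex or by $1$, and also carry a vector in $\mathbb Z^m$. This vector acts on $m$ *global counters*, which are looped vertices adjacent to everything. The task is to compute all sets
$$\mathrm{Eff}(p,q)=\{y\in\mathbb Z^m:(1,p)\equiv(y,q)\}.$$
It suffices to do this when each edge carries its own unit vector, and then to substitute the actual vectors. The output thus consists of integer combinations of the input vectors, with coefficients that do not depend on those vectors. We use the first of the following cases that applies.

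(a) If $\Gamma$ is looped, apply Proposition 6.1.

(b) If $\Gamma$ is a clique, apply Theorem 2.1(3).

(c) If $\Gamma$ is connected, then its universal vertices are looped, because $\Gamma$ is PVASS-free and not a clique. Make them global counters, recurse on the remaining graph, which is disconnected, and intersect the result with the vectors that vanish on these counters.

(d) Otherwise, let $\Gamma_1,\dots,\Gamma_r$ be the components. We maintain a set of *shortcuts*, which are edges from some $p$ to some $q$ labelled only by a vector in $\mathrm{Eff}(p,q)$. Let $\mathcal A_i$ consist of the shortcuts and the edges over $\Gamma_i$ or labelled $1$. Compute its sets $\mathrm{Eff}_i$ recursively.

While $\mathrm{Eff}_i(p,q)\ne\emptyset$ for some $i$ and some $p,q$ not yet connected by shortcuts, add a shortcut with a vector from that set. This happens fewer than $|Q|$ times, and bit lengths grow only additively.

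Afterwards, $\mathrm{Eff}_i(p,q)$ is empty unless $p,q$ are connected by a path of shortcuts. If that path has effect $y_{pq}$, then $\mathrm{Eff}_i(p,q)=y_{pq}+\mathrm{Eff}_i(p,p)$.

Write $p\leadsto q$ if, in some $\mathcal A_i$, a configuration with state $q$ is reachable from $(1,p)$. One more recursive call decides this: add an edge from $q$ to itself that increments a fresh global counter, and inspect $\mathrm{Eff}_i(p,p)$. Put
$$L_p=\sum_{p\leadsto^*q}\ \sum_i\mathrm{Eff}_i(q,q).$$
We claim that $\mathrm{Eff}(p,q)=y_{pq}+L_p$ if $p,q$ are connected by shortcuts, and that it is empty otherwise.

If $p\leadsto^*q$, then $(1,p)\equiv(g,q)$ for some $g$. Global counters are central, so periods of $q$ in $\mathbb Z^m$ are periods of $p$. This gives one inclusion.

For the other, add the periods $L_q$ at each state $q$ of each $\mathcal A_i$. A run from $(1,p)$ in $\mathcal A_i$ visits only states $q$ with $p\leadsto q$, so the new periods contribute an element of $L_p$. Hence the enlarged systems all have the claimed sets as their effects. In particular, they agree on $\mathbb Z^m\times Q$. Now apply Lemma 4.2, with one bag for each component together with the global counters.

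Each step makes polynomially many recursive calls of polynomial size, so it remains to bound the depth. Cases (c) and (d) alternate. Suppose (c) is applied to nested graphs $\Delta_1\supset\dots\supset\Delta_k$. Pick an unlooped vertex $u$ of $\Delta_k$ and a universal vertex $z_i$ of each $\Delta_i$. After removing the universal vertices of $\Delta_i$, pick $w_i$ in a component not containing $u$. These vertices form a $k$-ladder. So the depth is bounded for ladder-bounded classes. ∎

## 7 Upper Bounds II: Tower and Ackermann

**Removing self-loops.** Replace each looped vertex $v$ by adjacent unlooped vertices $v^+,v^-$ that have the same other neighbours as $v$. Relabel the $v$-edges by $v^+$, and add an edge labelled $v^+v^-$ from each state to itself.

The morphism $v^\pm\mapsto v^{\pm1}$ maps new runs to old ones. Conversely, lift $g\in\mathbb P$ to $\hat g$ by replacing $v^{\pm1}$ with $v^\pm$ in its reduced word. Then $\hat gv^+$ is either $\widehat{gv}$ or $\widehat{gv}\,v^+v^-$, so old runs lift to new ones.

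This replacement preserves chordal graphs and transitive forests, and it at most doubles the clique size. From now on, $\Gamma$ is unlooped.

**Saturation.** Let $\mathbb K$ be a field and $\mathcal C$ a finite collection of finite sets of commuting variables. For $C\in\mathcal C$, let $F_C=\mathbb K[C]^Q$, with basis $(e_q)_{q\in Q}$. A *family* $M$ consists of submodules $M_C\le F_C$. Define
$$\Phi(M)_C=\sum_{C'\in\mathcal C}\mathbb K[C]\cdot(M_{C'}\cap F_C).$$
Then $M\subseteq\Phi(M)$. We call $M$ *closed* if equality holds, and write $M^*=\bigcup_k\Phi^k(M)$ for the least closed family containing $M$.

For a chordal graph, let $\mathcal C$ consist of the bags of a tree decomposition into cliques, so that $\mathbb P_C$ is the set of monomials in $C$. As in [MM82], we encode edges by binomials. Let $M_C$ be generated by the elements $e_p-xe_q$ for the edges $p\xrightarrow{x}q$ with $x\in\mathbb P_C$.

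**Lemma 7.1.** For any bag $C$, we have $(1,s)\equiv(1,t)$ if and only if $e_s-e_t\in M^*_C$.

*Proof.* The elements whose coefficients sum to zero on each $\equiv$-class form a closed family containing $M$. This gives "if". For "only if", relate $(x,p)$ and $(y,q)$ in bag $C$ when $xe_p-ye_q\in M^*_C$, and apply Lemma 4.2. ∎

Our algorithm iterates $\Phi$ over $\mathbb F_2$ until the family is closed.

We use Dubé's bound [Dub90]. Over any field and for any monomial order, an ideal in $n$ variables generated in degree at most $D$ has a reduced Gröbner basis of degree at most $2(D^2/2+D)^{2^{n-1}}$. This applies to submodules by treating the $e_q$ as variables and adding all products $e_pe_q$ as generators.

Say that a family has *size* at most $n$, where $n\ge2$, if $n$ bounds $|Q|$, the number of variables, and the degrees of some generators. Eliminating variables or intersecting two submodules raises a degree bound $D\ge2$ to at most $D^{2^{O(n)}}$. So $\Phi^k(M)$ is generated in degree $n^{2^{O(nk)}}$. Over $\mathbb F_2$, it can be computed in time elementary in $n+k$. It remains to bound the number of rounds.

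**Chordal graphs.** Fix a degree-compatible order. If round $k+1$ enlarges the module at some bag $C_k$, pick a Gröbner basis element whose leading term $m_ke_{q_k}$ was not a leading term there before. If $j<k$ and $(C_j,q_j)=(C_k,q_k)$, then $m_j$ does not divide $m_k$.

Let $\omega$ be the clique size. Encoding the pairs $(C_k,q_k)$ by an antichain in $\mathbb N^2$, we obtain a sequence in $\mathbb N^{\omega+2}$ in which no element is below a later one. Its entries are bounded by the iterates of a fixed elementary function. The length of such a sequence is primitive recursive for fixed $\omega$, and Ackermannian in general [FFSS11, Sch16]. This completes parts (1) and (2) of Theorem 3.2.

**Transitive forests.** Let $\exp_0(n)=n$ and $\exp_{a+1}(n)=2^{\exp_a(n)}$. Say that $\mathcal C$ has *level* at most $a$ if, over every field, every family of size at most $n$ is closed after $\exp_a(n)$ rounds. A collection with a single bag has level $0$. We show how the level changes under two operations.

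**Lemma 7.2.** Let $\mathcal C_1,\dots,\mathcal C_r$ consist of non-empty bags, use disjoint sets of variables, and have level at most $a$. Then $\{\emptyset\}\cup\mathcal C_1\cup\dots\cup\mathcal C_r$ has level at most $a+2$.

*Proof.* Let $M$ have size at most $n$, and divide the rounds into phases of length $\exp_a(n)+2$. Let $W\le\mathbb K^Q$ be the module at $\emptyset$ at the start of a phase.

After one round, each bag $C$ contains $M_C+\mathbb K[C]W$. These modules are generated in degree at most $n$. So after $\exp_a(n)$ more rounds, the current family contains their closure $N^i$ within each $\mathcal C_i$. The last round adds all $N^i_C\cap\mathbb K^Q$ at the bag $\emptyset$.

If $W$ has not grown, then $W$ and the $N^i$ form a closed family containing $M$, and the saturation is complete. As $\dim W\le n$, at most $n+1$ phases are needed. ∎

For the second operation we need a bound on torsion. Let $X\subseteq C$, and let $F_C^{\le D}$ consist of the elements of total degree at most $D$ in $X$. For $M\le F_C$ and $x\in X$, put
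$$\mathrm{sat}_x(M)=\{f\in F_C: gf\in M\text{ for some }0\ne g\in\mathbb K[x]\}.$$

**Lemma 7.3.** If $M$ has size at most $n$, then $\bigcap_{x\in X}\mathrm{sat}_x(M)\subseteq M+F_C^{\le D}$, where $D$ is elementary in $n$ and independent of $\mathbb K$.

*Proof.* Fix $x\in X$. View elements as $\mathbb K[x]$-combinations of terms $\mu=me_q$, where the monomial $m$ avoids $x$. Order monomials first by a degree-compatible order on $\mu$, and then by the degree in $x$.

Take the reduced Gröbner basis $(g_i)$ of $M$, and let $c_i(x)\mu_i$ be the leading part of $g_i$. Following [GTZ88], put $h_x=\prod_ic_i(x)$. Its degree is elementary.

Let $0\ne f\in\mathrm{sat}_x(M)$ have leading term $\mu$. Some $gf\in M$ has the same leading term, so $\mu$ is a multiple of some $\mu_i$. Subtracting a multiple of $g_i$ from $h_xf$ leaves an element of $\mathrm{sat}_x(M)$ that is zero or has a smaller leading term. Hence $h_x^kf\in M$, where $k$ is the number of terms $\mu$ of degree at most $\deg f$.

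It follows that $\mathrm{sat}_x(M)$ is obtained by eliminating a new variable $z$ from $M[z]+(1-zh_x)F_C[z]$. So it is generated in elementary degree, and $h_x^k\,\mathrm{sat}_x(M)\subseteq M$ for an elementary $k$.

The intersection of these at most $n$ modules also has generators $f_j$ of elementary degree. In a combination $\sum r_jf_j$, reduce each $r_j$ modulo $h_x^k$ for all $x\in X$. This changes the sum by an element of $M$ and bounds its degree in $X$. ∎

**Lemma 7.4.** There is a constant $c$ with the following property. Let $\mathcal C$ be closed under intersection and have level at most $a$, and let $X$ be a set of new variables. Then $X+\mathcal C=\{X\cup C:C\in\mathcal C\}$ has level at most $a+|X|(a+c)$.

*Proof.* We use induction on $|X|$, the case $X=\emptyset$ being trivial. Index the bags by $C\in\mathcal C$, so that now $F_C=\mathbb K[X\cup C]^Q$. Let $b$ be the bound for $|X|-1$ variables. Given $M$ of size at most $n$, put
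$$h=\exp_b(n),\qquad M'=\Phi^h(M),\qquad N^k=\Phi^k(M').$$
Since $h\ge1$, we have $M'_S\subseteq M'_C$ whenever $S\subseteq C$.

Let $x\in X$. Every bag contains $x$, so inverting the non-zero elements of $\mathbb K[x]$ commutes with $\Phi$. It turns $M$ into a family for $(X\setminus\{x\})+\mathcal C$ over the field $\mathbb K(x)$, which is closed after $h$ rounds. Hence $N^k_C\subseteq\mathrm{sat}_x(M'_C)$ for all $k$. By Lemma 7.3, there is a $D\le\exp_{b+O(1)}(n)$ with
$$N^k_C\subseteq M'_C+F_C^{\le D}\qquad\text{for all }k\text{ and }C.\tag{7.1}$$

Now $F_C^{\le D}$ is a free $\mathbb K[C]$-module. Its basis consists of the $me_q$, for monomials $m$ in $X$ of degree at most $D$. Take this basis as a new state set. Then the modules $M'_C\cap F_C^{\le D}$ form a family for $\mathcal C$.

This family has size $\exp_{b+O(1)}(n)$. Indeed, take a Gröbner basis of $M'_C$ for an order that compares degrees in $X$ first. Its multiples by monomials in $X$ that lie in $F_C^{\le D}$ generate $M'_C\cap F_C^{\le D}$ over $\mathbb K[C]$.

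So this family reaches its closure $J$ within $h'=\exp_{a+b+O(1)}(n)$ rounds of the saturation for $\mathcal C$. Each such round is dominated by a round of $\Phi$. Therefore the $\mathbb K[C]$-modules $U_C=M'_C+J_C$ satisfy $U_C\subseteq N^{h'}_C$.

We claim that $U_{C'}\cap F_C\subseteq U_C$. Let $f\in U_{C'}\cap F_C$ and $S=C\cap C'$. Then $f\in N^{h'+1}_S$. By (7.1), $f=f_1+f_2$ with $f_1\in M'_S$ and $f_2\in F_S^{\le D}$. Since $f_1\in M'_{C'}$, we get
$$f_2\in U_{C'}\cap F_{C'}^{\le D}=(M'_{C'}\cap F_{C'}^{\le D})+J_{C'}=J_{C'}.$$
As $J$ is closed, $f_2\in J_C$. Also $f_1\in M'_C$, which proves the claim.

The sets $N^k_{C'}\cap F_C$ are stable under multiplication by $X$, so they generate $N^{k+1}_C$ already over $\mathbb K[C]$. By the claim and induction on $k$, we get $N^k\subseteq U\subseteq N^{h'}$ for all $k$. Thus $h+h'\le\exp_{b+a+O(1)}(n)$ rounds suffice. ∎

*Proof of Theorem 3.2(3) and Theorem 3.3.* The lower bounds are from [GMPSZ22].

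For a transitive forest, use the bags $\emptyset$ and $A(v)$ for $v\in V$. They are closed under intersection. Let $x_1,\dots,x_r$ be the roots, and let $\mathcal C_i$ be the corresponding collection for the forest below $x_i$. Then our collection is $\{\emptyset\}\cup\bigcup_i(\{x_i\}+\mathcal C_i)$.

By Lemmas 7.2 and 7.4, the level $a_\omega$ for clique size $\omega$ satisfies $a_0=0$ and $a_\omega\le2a_{\omega-1}+c+2$. The running time is therefore a tower of exponentials of height $O(2^\omega)$. This is elementary for bounded $\omega$ and within Tower in general.

For a PVASS with counter set $X$, the bags are $X+\mathcal C$, where $\mathcal C$ consists of $\emptyset$ and the singletons of the stack symbols. By Lemma 7.2, $\mathcal C$ has level at most $2$. By Lemma 7.4, $X+\mathcal C$ has level $O(|X|)$. Binary counter updates cost at most one further exponential. ∎
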